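\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\mod}{\mathrm{mod}\,}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Short proofs of the ${\rm GL}(3)$ large sieve inequalities]{Short proofs of the bilinear Kloosterman bound and the spectral large sieve on ${\rm GL}(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give short proofs of two theorems of Blomer and Buttcane: the bound for bilinear forms in long Weyl element Kloosterman sums, and the spectral large sieve inequality for ${\rm SL}_3(\Z)$. Both are obtained without $\varepsilon$-losses. The second is reduced to counting primitive lattice points in a box, and needs neither Kloosterman sums nor asymptotics of special functions.
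\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bilinear forms} The Kloosterman sum attached to the long Weyl element of ${\rm GL}(3)$ was made explicit by Bump, Friedberg and Goldfeld \cite{BFG}. The case that concerns us is
\begin{equation}\label{defS}
S(1, m, n, 1; D_1, D_2) = \sum e\left(\frac{B_1 + n(Y_1 D_2 - Z_1 B_2)}{D_1} + \frac{mB_2 + Y_2 D_1 - Z_2B_1}{D_2}\right).
\end{equation}
Here $B_j, C_j$ run through systems of residues modulo $D_j$, subject to
\begin{equation}\label{conditions}
(B_j, C_j, D_j) = 1, \qquad D_1C_2 + B_1B_2 + D_2C_1 \equiv 0 \ (\mod D_1D_2),
\end{equation}
and $Y_j, Z_j$ are any integers with $Y_jB_j + Z_jC_j \equiv 1$ $(\mod D_j)$. The sum does not depend on these choices \cite[Section 4]{BFG}.

\begin{theorem}\label{thm1} Let $X_1, X_2, N \geq 1$ and $X_0 = \min(X_1, X_2)$. For all complex numbers $a_n, b_m$ we have
\begin{displaymath}
\begin{split}
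\mathcal{S} &:= \sum_{\substack{D_1 \leq X_1\\ D_2 \leq X_2}} \Bigl| \sum_{n, m \leq N} a_n b_m S(1, m, n, 1; D_1, D_2) \Bigr| \\
& \ll \| a\|_2 \| b \|_2 \left(X_1X_2(X_1 + X_2) + N^{1/2} (X_1 + X_2)^{2}\log (2X_0) + NX_1X_2\right).
\end{split}
\end{displaymath}
\end{theorem}

Improving on Young \cite{Y1}, Blomer and Buttcane \cite[Theorem 1]{BB2} proved this with the middle term $(NX_1X_2)^{1/2}(X_1+X_2)^{3/2}$ and an overall factor $(X_1X_2)^{\varepsilon}$. Their bound follows from Theorem \ref{thm1}, because
$$(X_1+X_2)^{1/2}\log (2X_0) \ll \bigl((X_1+X_2)X_0\bigr)^{1/2} \ll (X_1X_2)^{1/2}.$$

As in \cite{BB2}, we write \eqref{defS} in terms of products of two classical Kloosterman sums, apply the Cauchy-Schwarz inequality, complete a sum and finish with the additive large sieve. The decomposition used there is assembled from local pieces and has more than twenty summation variables. We use instead a later identity of K{\i}ral and Nakasuji \cite{KN}, which has two. They obtain it from a Bott-Samelson type factorization; in Section \ref{decomp} we derive it from \eqref{defS} by one linear substitution. Theorem \ref{thm1} then follows in Section \ref{bilinear} from the observation that one of the two variables is absorbed at no cost in the completion step.

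\subsection{The large sieve} Let $\pi$ run through the spectral components of the space $L^2({\rm SL}_3(\Z)\backslash \mathbb{H}_3)$, both cuspidal and Eisenstein, and let $d\pi$ be the spectral measure, which is the counting measure on cusp forms. We write $\lambda_{\pi}(n) = A_{\pi}(1, n)$ for the Hecke eigenvalues and $\mu_{\pi}$ for the spectral parameter. The tempered parameters form the plane $i\mathfrak{a}^{\ast} = \{\mu \in i\R^3 \mid \mu_1+\mu_2+\mu_3 = 0\}$. Let $\mathcal{N}(\pi)$ be the usual normalizing factor from \cite[Section 3.1]{BB1}, which is recalled in Section \ref{fourier}.

\begin{theorem}\label{thm2} Let $T, N \geq 1$. For all complex numbers $a_n$ we have
$$\int_{\substack{\mu_{\pi} \in i\mathfrak{a}^{\ast}\\ \|\mu_{\pi}\| \leq T}} \frac{1}{\mathcal{N}(\pi)} \Bigl| \sum_{N \leq n \leq 2N} a_n \lambda_{\pi}(n)\Bigr|^2 d\pi \ll (T^5 + T^2 N) \| a \|_2^2.$$
\end{theorem}

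The first inequality of this kind is due to Blomer \cite{Bl}. In \cite[Theorem 2]{BB2} the bound $(T^5 + T^2N)^{1+\varepsilon}\|a\|_2^2$ is established for $\mu_{\pi} \in T\Omega$, where $\Omega \subseteq i\mathfrak{a}^{\ast}$ is a fixed compact, Weyl group invariant set avoiding the chamber walls. Theorem \ref{thm2}, applied with a constant multiple of $T$, contains this result and removes both the $\varepsilon$ and the condition on the walls. It is shown in \cite{BB2} that the Eisenstein series make the term $T^2N$ unavoidable. For cusp forms alone and large $N$, see \cite{Y2}.

The proof in \cite{BB2} combines the Kuznetsov formula with a hybrid form of Theorem \ref{thm1} and a long study of five double Bessel integrals. Our proof is independent of Theorem \ref{thm1}. We apply Bessel's inequality to a Poincar\'e series on ${\rm SL}_3(\R)$ whose test function has very thin support, and estimate the norm of this series in two steps. Terms belonging to matrices with the same last row are exactly orthogonal, and at any given point only $O(1 + N/T^3)$ last rows occur.

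Bounding Fourier coefficients by counting how often a region overlaps itself is classical for ${\rm GL}(2)$, see \cite[Chapter 3]{Iw}. The closest precedent in higher rank is Venkatesh's geometric large sieve in the conductor aspect \cite{Ve}. The idea of using non-spherical vectors that are almost invariant under a small neighbourhood of the identity comes from the analytic newvectors of Jana and Nelson \cite{JN}, which Jana \cite{Ja} applied to a large sieve for short sums. Our vector is a real analogue of the $p$-adic Howe vectors; compare also \cite[Section 1.3]{ABN}. What we add is the choice of neighbourhood and the lattice point count in Lemma \ref{count}, which together give the sharp bound for all $N$. The facts about automorphic forms that we use are foundational, and are stated in Section \ref{fourier}.\\

\textbf{Notation.} All implied constants are absolute. We write $e(x) = e^{2\pi i x}$ and $\|a\|_2^2 = \sum_n |a_n|^2$. A star restricts a sum to reduced residue classes, and $S(n, h; d)$ is the classical Kloosterman sum. Vectors in $\R^3$ are rows.

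\section{Decomposition of the Kloosterman sum}\label{decomp}

\begin{lemma}[K{\i}ral-Nakasuji]\label{identity} We have
$$S(1, m, n, 1; D_1, D_2) = \sum_{\substack{fd_1 = D_1\\ fd_2 = D_2}} f \sumstar_{\substack{c \, (\mod f)\\ f \mid d_1 + cd_2}} S(n, h_1; d_1)\, S(m, h_2; d_2),$$
where $c\bar{c} \equiv 1$ $(\mod f)$ and
\begin{equation}\label{defh}
h_1 = \frac{d_2 + \bar{c}d_1}{f}, \qquad h_2 = \frac{d_1 + cd_2}{f}.
\end{equation}
\end{lemma}

Note that $h_1$ is an integer if and only if $h_2$ is. In this case the class of $h_j$ modulo $d_j$ does not depend on the representatives $c, \bar{c}$.\\

\textbf{Proof.} We sort the terms of \eqref{defS} by $f = (B_2, D_2)$. By \eqref{conditions} we have $(C_2, f) = 1$ and $f \mid D_1C_2$, so that $f \mid D_1$. Write $D_j = fd_j$ and $B_2 = fx$, where $x$ runs through reduced residues modulo $d_2$. Fix $f$ and $x$, and choose integers $\bar{x}, k$ with $x\bar{x} + kd_2 = 1$.

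After changing $C_1$ by a multiple of $D_1$, the congruence in \eqref{conditions} becomes the equation $d_1C_2 + xB_1 + d_2C_1 = 0$. We have to sum over its integer solutions $(B_1, C_1, C_2)$ modulo the lattice generated by $(D_1, 0, -B_2)$ and $(0, D_1, -D_2)$. The solutions are parametrized bijectively by $(c, z) \in \Z^2$ through
$$B_1 = d_1c\bar{x} + d_2z, \qquad C_1 = d_1ck - xz, \qquad C_2 = -c,$$
with $z = kB_1 - \bar{x}C_1$. In these coordinates the two generators are $(fx, kD_1)$ and $(fd_2, -\bar{x}D_1)$, and they span $f\Z \times D_1\Z$. Since $\gcd(B_1, C_1) = \gcd(d_1c, z)$, the coprimality conditions amount to $(c, f) = (z, d_1) = 1$. Thus we sum over $c$ modulo $f$ and $z$ modulo $fd_1$ subject to these two conditions.

It remains to compute the phase. Modulo $d_1$ we have $1 \equiv Y_1B_1 + Z_1C_1 \equiv z(Y_1d_2 - Z_1x)$. With $z\bar{z} \equiv 1$ $(\mod d_1)$ this gives
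$$\frac{Y_1D_2 - Z_1B_2}{D_1} = \frac{Y_1d_2 - Z_1x}{d_1} \equiv \frac{\bar{z}}{d_1} \ (\mod 1).$$
If $c\bar{c} + lf = 1$, we may take $Y_2 = l\bar{x}$ and $Z_2 = -\bar{c}$, and then $Y_2D_1 - Z_2B_1 = d_1\bar{x} + \bar{c}d_2z$. Hence the summand in \eqref{defS} equals
$$e\left(\frac{n\bar{z} + h_1z}{d_1}\right) e\left(\frac{mx + h_2\bar{x}}{d_2}\right)$$
with the rational numbers $h_1, h_2$ from \eqref{defh}. The shift $z \mapsto z + d_1$ multiplies this by $e(h_1)$. Therefore the $z$-sum of the first factor vanishes unless $h_1 \in \Z$, in which case it is $fS(n, h_1; d_1)$. The sum over $x$ now produces $S(m, h_2; d_2)$. \hfill $\square$

\section{Proof of Theorem \ref{thm1}}\label{bilinear}

Put $L_a(h, d) = \sum_{n \leq N} a_n S(n, h; d)$, and define $L_b$ likewise. For $X \geq 1$, orthogonality of characters and the additive large sieve \cite[Theorems 7.7 and 7.11]{IK} give
\begin{equation}\label{sieve}
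\sum_{d \leq X} \frac{1}{d} \sum_{h \, (\mod d)} |L_a(h, d)|^2 = \sum_{d \leq X} \ \sumstar_{x \, (\mod d)} \Bigl| \sum_{n \leq N} a_n e\Bigl(\frac{nx}{d}\Bigr)\Bigr|^2 \leq (X^2 + N)\|a\|_2^2.
\end{equation}
By Lemma \ref{identity} and the Cauchy-Schwarz inequality we have $\mathcal{S} \leq \sum_{f \leq X_0} (\Sigma_1(f)\Sigma_2(f))^{1/2}$, where
$$\Sigma_1(f) = f \sum_{d_1, d_2, c} |L_a(h_1, d_1)|^2, \qquad \Sigma_2(f) = f \sum_{d_1, d_2, c} |L_b(h_2, d_2)|^2.$$
Here $d_j \leq X_j/f$, and $c$ is as in the lemma.

Fix $f$, $d_1$ and an integer $h$. The relation $h_1 \equiv h$ $(\mod d_1)$ says that
$$d_2 + \bar{c}d_1 \equiv fh \ (\mod fd_1).$$
This determines $d_2$ modulo $d_1$, and once $d_2$ is chosen it determines $c$ modulo $f$. So it holds for at most
$$1 + \frac{X_2}{fd_1} \leq \frac{X_1 + X_2}{fd_1}$$
pairs $(d_2, c)$, and \eqref{sieve} yields
$$\Sigma_1(f) \leq (X_1 + X_2)\bigl( (X_1/f)^2 + N\bigr)\|a\|_2^2.$$
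The same argument applies to $\Sigma_2(f)$, and therefore
$$\mathcal{S} \leq (X_1 + X_2) \|a\|_2\|b\|_2 \sum_{f \leq X_0} \Bigl(\frac{X_1}{f} + N^{1/2}\Bigr)\Bigl(\frac{X_2}{f} + N^{1/2}\Bigr).$$
The last sum is $\ll X_1X_2 + N^{1/2}(X_1+X_2)\log(2X_0) + NX_0$. As $(X_1+X_2)X_0 \leq 2X_1X_2$, the theorem follows. \hfill $\square$

\section{Whittaker functions}

\subsection{Standard facts}\label{fourier} Let $G = {\rm SL}_3(\R)$, $K = {\rm SO}_3(\R)$ and $\Gamma = {\rm SL}_3(\Z)$. Let $U \subseteq G$ be the group of unipotent upper triangular matrices, $\Gamma_{\infty} = \Gamma \cap U$, and $B \subseteq G$ the group of \emph{lower} triangular matrices. We put
$$\psi_{r, s}(u) = e(ru_{12} + su_{23}) \qquad (u \in U).$$
The sets $UB$ and $BU$ are open and of full measure in $G$, and both are diffeomorphic to $U \times B$ via multiplication. For $g = ub$ the Haar measure is $dg = du \, db$, where $du$ is Lebesgue measure and $db$ is a right Haar measure on $B$.

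For $\mu \in i\mathfrak{a}^{\ast}$ the principal series $I(\mu)$ consists of the smooth functions $v$ on $G$ with
$$v(bg) = \chi_{\mu}(b)v(g), \qquad \chi_{\mu}(b) = \Bigl|\frac{b_{33}}{b_{11}}\Bigr| \prod_{j=1}^3 |b_{jj}|^{\mu_j} \qquad (b \in B).$$
Under right translation it is irreducible, and unitary for the norm of $L^2(K)$. Its spherical vector $v_0$ equals $1$ on $K$. We need the following three facts.\\

(i) \emph{The Jacquet integral.} The Whittaker function of $v \in I(\mu)$ is
\begin{equation}\label{jacquet}
W_v(g) = \int_U v(ug) \overline{\psi_{1, 1}(u)} \, du.
\end{equation}
The integral converges for complex $\mu$ with real part in an open cone. It extends holomorphically to all $\mu$, and is jointly continuous in $\mu$ and $v|_K$ \cite[Theorem 15.4.1]{Wa}. In particular, \eqref{jacquet} is valid as it stands whenever $u \mapsto v(ug)$ has compact support, as one sees by keeping this function on $U$ fixed and varying $\mu$.\\

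(ii) \emph{Bessel's inequality.} If $\mu_{\pi} \in i\mathfrak{a}^{\ast}$, the $L^2$-normalized cusp form or the Eisenstein series belonging to $\pi$ is the image of $v_0$ under a continuous $G$-equivariant map $v \mapsto \phi_{\pi, v}$ from $I(\mu_{\pi})$ to $C^{\infty}(\Gamma \backslash G)$. For $P \in C_c^{\infty}(\Gamma \backslash G)$ we have
\begin{equation}\label{bessel}
\int_{\mu_{\pi} \in i\mathfrak{a}^{\ast}} \sup_{\|v\| = 1} |\langle \phi_{\pi, v}, P\rangle|^2 \, d\pi \ll \int_{\Gamma \backslash G} |P(g)|^2 dg.
\end{equation}
Indeed, the supremum is the squared norm of the $\pi$-component of $P$ in the spectral decomposition of $L^2(\Gamma \backslash G)$ \cite{La, MW}, and we have discarded all other components in Parseval's identity.\\

(iii) \emph{Fourier coefficients.} For $n \geq 1$ let $t_n = n^{-1/3}\diag(n, 1, 1)$. Then
\begin{equation}\label{coeff}
\int_{\Gamma_{\infty} \backslash U} \phi_{\pi, v}(ug) \overline{\psi_{n, 1}(u)} \, du = \rho_{\pi} \frac{\lambda_{\pi}(n)}{n} W_v(t_ng), \qquad |\rho_{\pi}|^2 \asymp \frac{1}{\mathcal{N}(\pi)},
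\end{equation}
where $\rho_{\pi}$ depends only on $\pi$. For $v = v_0$ this is the usual Fourier expansion \cite[Chapters 6 and 10]{Go} together with the definition of $\mathcal{N}(\pi)$. It extends to all $v$ because the translates of $v_0$ span a dense subspace.

To compare normalizations, recall from \cite[Section 3.1]{BB1} that for a cusp form one sets $\mathcal{N}(\pi) = \|\phi\|^2 \prod_{j < k} \cos(\frac{\pi}{2}(\mu_j - \mu_k))$, where the first Fourier coefficient of $\phi$ is the completed Whittaker function. The latter is $W_{v_0}$ times a factor of squared modulus
$$\prod_{j < k} \frac{1}{\pi}\Bigl|\Gamma\Bigl(\frac{1 + \mu_j - \mu_k}{2}\Bigr)\Bigr|^2 = \prod_{j < k} \cos\Bigl(\frac{\pi}{2}(\mu_j - \mu_k)\Bigr)^{-1},$$
so the cosines cancel. For the minimal Eisenstein series and the maximal Eisenstein series $E(z, 1/2 + it; u_j)$, both $\mathcal{N}(\pi)$ and $|\rho_{\pi}|^{-2}$ are constant multiples of $\prod_{j<k}|\zeta(1 + \mu_j - \mu_k)|^2$ and of $L(1, {\rm Ad}^2 u_j)|L(1 + 3it, u_j)|^2$, respectively.

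\subsection{Choice of test vector} We fix a small absolute constant $0 < \delta \leq 1/10$ and put
\begin{displaymath}
\begin{split}
\mathcal{B} &= \{b \in B \mid \text{all entries of } b - I_3 \text{ are at most } \delta/T \text{ in absolute value}\},\\
y_n &= n^{1/3}\diag(T/n, 1, 1/T).
\end{split}
\end{displaymath}
Then $t_ny_n = y_1$ for all $n$.

\begin{lemma}\label{vector} If $\delta$ is sufficiently small, then for all $T \geq 1$ and all $\mu \in i\mathfrak{a}^{\ast}$ with $\|\mu\| \leq T$ there is a unit vector $v \in I(\mu)$ such that $\Re W_v(y_1b) \gg T^2$ for all $b \in \mathcal{B}$.
\end{lemma}

\textbf{Proof.} Fix a smooth function $\eta \geq 0$ on $U$ with compact support $E$ and integral $1$. Define
$$v(bu) = \chi_{\mu}(b)\eta(u)\psi_{T, T}(u) \qquad (b \in B, \ u \in U),$$
and $v = 0$ outside $BU$. Since $BE$ is closed in $G$, this function is smooth and lies in $I(\mu)$. Its modulus is a smooth function that does not depend on $\mu$ or $T$, so $\|v\|$ is an absolute constant. Its phase
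$$\sum_{j=1}^3 \Im \mu_j \log |b_{jj}| + 2\pi T(u_{12} + u_{23})$$
is a linear combination of fixed smooth functions on $BU$ with coefficients $O(T)$. Hence the first derivatives of $v$ are $O(T)$ on any fixed compact subset of $G$.

Fix a compact neighbourhood $\mathcal{O}$ of the identity with $E\mathcal{O}^{-1} \subseteq BU$, and take $\delta$ so small that $\mathcal{B} \subseteq \mathcal{O}$. If $b \in \mathcal{B}$ and $v(ub) \neq 0$, then $u$ lies in the projection of $E\mathcal{O}^{-1}$ to $U$, which is a fixed compact set. On this set $v(ub) = v(u) + O(\delta)$ by the mean value theorem. We may therefore use \eqref{jacquet}, and the substitution $u \mapsto y_1uy_1^{-1}$ gives
$$W_v(y_1b) = T^4\chi_{\mu}(y_1) \int_U v(ub) \overline{\psi_{T, T}(u)} \, du = T^4\chi_{\mu}(y_1)(1 + O(\delta)).$$
As $|\chi_{\mu}(y_1)| = T^{-2}$, a suitable scalar multiple of $v$ has the required properties. \hfill $\square$

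\section{The norm of a Poincar\'e series}

Let $\Gamma' \subseteq \Gamma$ be the subgroup of matrices with last row $e_3 = (0, 0, 1)$, and let
$$\mathcal{R} = \bigcup_{N \leq n \leq 2N} Uy_n\mathcal{B}.$$

\begin{lemma}\label{count} For any $g \in G$, the number $M$ of cosets $\Gamma'\gamma \in \Gamma' \backslash \Gamma$ such that $\Gamma'\gamma g$ meets $\mathcal{R}$ satisfies $M \ll 1 + N/T^3$.
\end{lemma}

\textbf{Proof.} The number $M$ depends only on $\Gamma g$. If it is non-zero, we may thus assume that $g = uy_nb \in \mathcal{R}$. A coset $\Gamma'\gamma$ is determined by $e_3\gamma g$, a primitive vector of the unimodular lattice $\Lambda = \Z^3g$. If the coset is counted, this vector is the last row of an element of $\mathcal{R}$, so it lies in the box
$$\mathcal{C} = \bigl\{z \in \R^3 : |z_1|, |z_2| \leq 2N^{1/3}T^{-2}, \ |z_3| \leq 2N^{1/3}T^{-1}\bigr\}.$$
Let $H$ be the real span of these $M$ vectors, and choose a basis of $H$ among them. The parallelepiped spanned by this basis lies in $3\mathcal{C}$ and contains a fundamental domain for $\Lambda \cap H$ in $H$. The translates of this domain by our $M$ vectors are disjoint and lie in $4\mathcal{C}$, whence
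\begin{equation}\label{packing}
M \leq \frac{{\rm vol}(4\mathcal{C} \cap H)}{{\rm covol}(\Lambda \cap H)},
\end{equation}
with volumes taken in $H$.

If $\dim H = 1$, then $M \leq 2$ by primitivity. If $\dim H = 3$, then \eqref{packing} gives $M \ll N/T^5$. Suppose that $\dim H = 2$. The area of $4\mathcal{C} \cap H$ is at most the sum of the areas of its three coordinate projections, hence $O(N^{2/3}T^{-3})$. If $xg$, $x'g$ is a basis of $\Lambda \cap H$, the covolume is the length of the cross product
$$xg \times x'g = (x \times x')\, u^{-\top} y_n^{-1} b^{-\top}.$$
The last non-zero coordinate of the integer vector $x \times x'$ is unchanged by the unipotent lower triangular matrix $u^{-\top}$. The diagonal entries of $y_n^{-1}$ are at least $n^{-1/3}\min(1, n/T)$, and $b^{-\top}$ changes lengths by a bounded factor. So the covolume is $\gg N^{-1/3}\min(1, N/T)$, and \eqref{packing} gives $M \ll (N + T)/T^3$. \hfill $\square$\\

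For $x \in \R^2$ let $u(x) \in U$ be the matrix with $u_{12} = 0$, $u_{13} = x_1$ and $u_{23} = x_2$.

\begin{lemma}\label{norm} Suppose that $F \in C_c^{\infty}(\Gamma_{\infty} \backslash G)$ is supported in $\mathcal{R}$ and satisfies $F(u(x)g) = e(x_2)F(g)$ for all $x \in \R^2$, $g \in G$. Then the function $P(g) = \sum_{\gamma \in \Gamma_{\infty} \backslash \Gamma} F(\gamma g)$ lies in $C_c^{\infty}(\Gamma \backslash G)$, and
$$\int_{\Gamma \backslash G} |P(g)|^2 dg \ll \Bigl(1 + \frac{N}{T^3}\Bigr) \int_{\Gamma_{\infty} \backslash G} |F(g)|^2 dg.$$
\end{lemma}

\textbf{Proof.} Since $F$ has compact support modulo $\Gamma_{\infty}$, the sum is locally finite and the first claim follows. We write
$$P(g) = \sum_{\gamma \in \Gamma' \backslash \Gamma} Q(\gamma g), \qquad Q(g) = \sum_{\gamma \in \Gamma_{\infty} \backslash \Gamma'} F(\gamma g).$$
By Lemma \ref{count} the first sum has $O(1 + N/T^3)$ non-zero terms. Applying the Cauchy-Schwarz inequality and unfolding twice, we obtain
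$$\int_{\Gamma \backslash G} |P|^2 \ll \Bigl(1 + \frac{N}{T^3}\Bigr) \int_{\Gamma' \backslash G} |Q|^2 = \Bigl(1 + \frac{N}{T^3}\Bigr) \int_{\Gamma_{\infty} \backslash G} Q\overline{F}.$$
An element $\gamma \in \Gamma'$ acts by conjugation on the matrices $u(x)$ through its upper left $2 \times 2$ block, so that
$$F(\gamma u(x)g) = e(\gamma_{21}x_1 + \gamma_{22}x_2)F(\gamma g).$$
Moreover, $(\gamma_{21}, \gamma_{22}) = (0, 1)$ holds only for $\gamma \in \Gamma_{\infty}$. Consequently
$$\int_{(\R/\Z)^2} Q(u(x)g) \overline{F(u(x)g)} \, dx = |F(g)|^2.$$
Integrating over the remaining variables, we see that $Q\overline{F}$ and $|F|^2$ have the same integral over $\Gamma_{\infty} \backslash G$. \hfill $\square$

\section{The spectral large sieve}

Theorem \ref{thm2} now follows by combining Lemmas \ref{vector} and \ref{norm}. Since $\dim B = 5$, there is a smooth function $\omega \geq 0$ on $B$ with support in $\mathcal{B}$ such that
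$$\int_B \omega(b) \, db = 1, \qquad \int_B \omega(b)^2 \, db \ll T^5.$$
Define $F_n(uy_nb) = \psi_{n, 1}(u)\omega(b)$ for $u \in U$, $b \in B$, and $F_n = 0$ outside $UB$. The function
$$F = \sum_{N \leq n \leq 2N} \frac{\overline{a_n}}{n} F_n$$
satisfies the hypotheses of Lemma \ref{norm}. Let $P$ be the associated Poincar\'e series.

In the coordinates $g = uy_nb = y_n(y_n^{-1}uy_n)b$ we have $dg = n^2T^{-4} \, du \, db$. The functions $F_n$ transform by distinct characters of $U$, so they are orthogonal on $\Gamma_{\infty} \backslash G$, and
$$\int_{\Gamma_{\infty} \backslash G} |F(g)|^2 dg = T^{-4}\|a\|_2^2 \int_B \omega(b)^2 \, db \ll T\|a\|_2^2.$$
On the other hand, unfolding and inserting \eqref{coeff} with $t_ny_n = y_1$, we find
\begin{displaymath}
\begin{split}
\langle \phi_{\pi, v}, P\rangle &= \sum_{N \leq n \leq 2N} \frac{a_n}{n} \cdot \frac{n^2}{T^4} \int_B \omega(b) \int_{\Gamma_{\infty} \backslash U} \phi_{\pi, v}(uy_nb) \overline{\psi_{n, 1}(u)} \, du \, db\\
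&= \frac{\rho_{\pi}}{T^4} \sum_{N \leq n \leq 2N} a_n\lambda_{\pi}(n) \int_B \omega(b) W_v(y_1b) \, db.
\end{split}
\end{displaymath}
If $\mu_{\pi} \in i\mathfrak{a}^{\ast}$ and $\|\mu_{\pi}\| \leq T$, then Lemma \ref{vector} provides a unit vector $v$ for which the last integral has real part $\gg T^2$. By \eqref{bessel} and Lemma \ref{norm} we conclude that
\begin{displaymath}
\begin{split}
\int_{\substack{\mu_{\pi} \in i\mathfrak{a}^{\ast}\\ \|\mu_{\pi}\| \leq T}} \frac{1}{\mathcal{N}(\pi)} \Bigl| \sum_{N \leq n \leq 2N} a_n \lambda_{\pi}(n)\Bigr|^2 d\pi &\ll T^4 \int_{\Gamma \backslash G} |P(g)|^2 dg\\
&\ll T^5\Bigl(1 + \frac{N}{T^3}\Bigr)\|a\|_2^2,
\end{split}
\end{displaymath}
which is the assertion of Theorem \ref{thm2}. \hfill $\square$

\end{document}
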